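\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\Ue}{\mathrm U}

\begin{document}
\title{A short proof of Petukhov's theorem on minimal W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $H$ be the W-algebra of the minimal nilpotent orbit of a simple Lie algebra $\g$. A.~Petukhov proved that $\Ue(\g)$ has the same quotient field as the tensor product of $H$ with a Weyl algebra. We derive this from the definition of $H$, in all types at once. We set a long root vector equal to $1$, split off a Weyl algebra by Taylor's formula, and return to $\Ue(\g)$ by homogenizing. The isomorphism is given by a closed formula.
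\end{abstract}
\maketitle

\section{Introduction}

The enveloping algebra of a finite-dimensional Lie algebra is a Noetherian domain, so it has a quotient skew field. For algebraic Lie algebras, the Gelfand--Kirillov conjecture predicted that this is the quotient field of a Weyl algebra over a purely transcendental extension of the base field. One can ask the same about W-algebras.

In type $A$ the answer is positive both for enveloping algebras \cite{GK} and for W-algebras \cite{FMO}. On the other hand, A.~Premet \cite{Pr2} proved that a simple Lie algebra $\g$ can satisfy the conjecture only if it has type $A_n$, $C_n$ or $G_2$. A recent preprint of B.~Gavrish \cite{Ga} leaves only type $A$.

A.~Petukhov \cite{Pe} carried Premet's counterexamples over to the W-algebra $H$ of the minimal nilpotent orbit, by showing that $\Ue(\g)$ is birationally the tensor product of $H$ with a Weyl algebra. His proof starts from Premet's description \cite[1.5]{Pr1} of $\Ue(\g)[f^{-1}]$, where $f$ is a long root vector, as the fixed algebra of an involution. He removes the involution using a case-by-case check and a quadratic extension, and refers to \cite{FMO} for type $A$.

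The simplest proof known to us, and the closest to ours, is due to G.~Liu \cite{Li}, who decomposes $\Ue(\g)[f^{-1}]$ itself. He forms Weyl generators from a basis of root vectors and $f^{-1}$, and proves that these fractions act locally nilpotently (Lemmas 2.2 and 3.4 there). He corrects a Cartan element by quadratic terms so that it commutes with them, and checks that it still defines an integer grading of their centralizer (Lemma 3.5). Finally he identifies the remaining tensor factor with $H$ by localizing the Gelfand--Graev module and computing its Whittaker vectors (Section 3.4).

Our aim is to show that these steps can be dropped if one sets $f=1$ first and inverts $f$ last. Once $f=1$, any symplectic basis of $\g(-1)$ is already a system of Weyl generators, their local nilpotence is inherited from $\Ue(\g)$, and their centralizer is $H$ by definition. The way back to $\Ue(\g)$ is the single map $u\mapsto uf^{-\deg u}$ of Lemma~\ref{Lpsi}.

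That lemma and the order of the argument are our contribution. The other ingredients are known. Lemma~\ref{Ltaylor} is the classical Taylor lemma (compare \cite[4.7]{Di} and \cite{Ba}). We use it to split off Weyl algebras in the usual way, as in \cite[Sections 3.1--3.2]{Li}. An integer grading in which $f$ has degree $\pm1$ is used in \cite[Lemma 2.3]{Li}. A homogenization like ours, but inside $H$ and with square roots, occurs in \cite[4.2]{Pe}.

Throughout, $\g$ is a finite-dimensional simple Lie algebra over an algebraically closed field $\F$ of characteristic $0$, and $U:=\Ue(\g)$.

\section{Minimal W-algebras}\label{SW}

Fix an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ in which $e$ and $f$ are root vectors of opposite long roots. Then $e$ lies in the minimal nonzero nilpotent orbit. Let $\g(i)$ be the $i$-eigenspace of $\ad h$. It is standard that $\g(i)=0$ for $|i|>2$, that $\g(-2)=\F f$, and that the bracket $\g(-1)\times\g(-1)\to\F f$ is nondegenerate; see for example \cite[1.4]{Pr1}. Thus $f$ commutes with $\g(-1)$, and $\g(-1)$ has a basis $p_1,\dots,p_s,q_1,\dots,q_s$, where $2s=\dim\g(1)$, such that
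\begin{equation}\label{Eheis}
[p_i,q_j]=\delta_{ij}f,\qquad [p_i,p_j]=[q_i,q_j]=0.
\end{equation}
The derivations $\ad f$, $\ad p_i$, $\ad q_i$ are nilpotent on $\g$, hence locally nilpotent on $U$.

Let $I$ be the left ideal $U(f-1)$, and write $\bar u$ for the class of $u$ in $U/I$. Note that $I$ is stable under $\ad f$ and $\ad\g(-1)$. Put
$$R:=\{\bar u\in U/I\mid [f,u]\in I\},\qquad H:=\{\bar u\in R\mid [y,u]\in I\text{ for all }y\in\g(-1)\}.$$
If $\bar v\in R$, then $Iv\subset I$, because $(f-1)v=v(f-1)+[f,v]$. Hence the rule $\bar u\,\bar v:=\overline{uv}$ makes $R$ an algebra. It contains the elements $\bar p_i,\bar q_i$, and $H$ is their centralizer in $R$.

The algebra $H$ is the W-algebra $\Ue(\g,e)$ as defined by Gan and Ginzburg \cite[1.2]{GG}, with zero isotropic subspace. This is the realization adopted in \cite[2.1]{Pr1}, whose presentation by generators and relations is quoted in \cite{Pe}. Remark~\ref{Rdef} checks directly that it agrees with the definition by endomorphisms.

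\subsection{Quotient fields and the main theorem}

Let $K$ be the quotient field of $U$. Let $W_d$ be the Weyl algebra of polynomial differential operators in $z_1,\dots,z_d$, so that $[\partial_i,z_j]=\delta_{ij}$.

\begin{theorem}\label{T}
Put $d:=s+1=\frac12\dim\g(1)+1$. Then $K$ is isomorphic to the quotient field of $H\otimes W_d$. More precisely, the subalgebra $U[f^{-1}]$ of $K$ is isomorphic to $H\otimes W_d[z_d^{-1}]$.
\end{theorem}

The first assertion is \cite[Theorem 2.1]{Pe},\footnote{There $d$ is printed as $\dim\g(1)+1$. This is a misprint: the result \cite[1.5]{Pr1} on which that proof rests has rank $s+1$. For $\mathfrak{sl}_3$, the printed value together with Theorem~\ref{T} would give $U$ and $U\otimes W_1$ the same quotient field. By \cite{GK}, their quotient fields are Weyl fields of ranks $3$ and $4$ and are not isomorphic.} and the second is \cite[Theorem 1.1]{Li}. We show in Section~\ref{Ssplit} that $R\cong H\otimes W_s$, and in Section~\ref{Shom} that $U[f^{-1}]\cong R\otimes W_1[z^{-1}]$. Section~\ref{Sproof} combines the two.

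\section{Decomposition of $R$}\label{Ssplit}

We begin with Taylor's formula.

\begin{lemma}\label{Ltaylor}
Let $\delta$ and $x$ be linear operators on a vector space $V$ such that $\delta x-x\delta=1$ and $\delta$ is locally nilpotent. Then every $v\in V$ is uniquely a finite sum $\sum_{i\ge0}x^ic_i$ with $c_i\in\ker\delta$.
\end{lemma}

\begin{proof}
For $c\in\ker\delta$ we have $\delta x^ic=ix^{i-1}c$. So $\delta^n\sum_{i\le n}x^ic_i=n!\,c_n$, which gives uniqueness. If $\delta^{n+1}v=0$, then $c:=\delta^nv/n!$ lies in $\ker\delta$ and $\delta^n(v-x^nc)=0$. Existence follows by induction on $n$.
\end{proof}

\begin{proposition}\label{PR}
There is an algebra isomorphism $H\otimes W_s\to R$ which is the inclusion on $H$ and sends $z_i\mapsto\bar q_i$, $\partial_i\mapsto\bar p_i$.
\end{proposition}

\begin{proof}
Let $B$ be an algebra with elements $p,q$ such that $[p,q]=1$ and $\ad p$, $\ad q$ are locally nilpotent. Denote centralizers by superscripts. The operators $\ad p$ and $\ad q$ commute, so $\ad q$ preserves $B^p$. Apply Lemma~\ref{Ltaylor} to $\ad p$ and left multiplication by $q$ on $B$, and then to $-\ad q$ and left multiplication by $p$ on $B^p$. Every element of $B$ is thus uniquely $\sum q^ip^jc_{ij}$ with $c_{ij}\in B^{p,q}$. In other words, multiplication is an algebra isomorphism $B^{p,q}\otimes W_1\to B$.

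Since $\bar f=1$, relations \eqref{Eheis} show that $(\bar p_1,\bar q_1),\dots,(\bar p_s,\bar q_s)$ are such pairs in $R$, and that each pair centralizes the others. Split them off one after another. What remains is their common centralizer $H$.
\end{proof}

\section{Homogenization}\label{Shom}

Like any root, the root of $f$ belongs to some base of the root system. Let $t$ be the element of the Cartan subalgebra on which all roots of this base take the value $1$. Then
$$[t,f]=f,\qquad U=\bigoplus_{j\in\mathbb Z}U_j,\quad\text{where } U_j:=\{u\in U\mid[t,u]=ju\}.$$
Consider the subspace $A:=\bigcup_{n\ge0}Uf^{-n}$ of $K$. It is the direct sum of the eigenspaces $A_j=\bigcup_{n\ge 0} U_{j+n}f^{-n}$ of $\ad t$, where $j\in\mathbb Z$. Let $C$ be the set of elements of $A_0$ which commute with $f$. Define a linear map
$$\psi:U\to A_0,\qquad \psi(u):=uf^{-j}\quad(u\in U_j).$$

\begin{lemma}\label{Lpsi}
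The map $\psi$ is surjective with kernel $I$, and it induces an isomorphism of algebras $R\to C$.
\end{lemma}

\begin{proof}
Surjectivity is clear from the description of $A_0$. We have $\psi(uf)=\psi(u)$, so $\psi(I)=0$. Conversely, let $u=\sum u_j$ with $u_j\in U_j$. For large $n$, the element $\psi(u)f^n=\sum u_jf^{n-j}$ lies in $U$ and is congruent to $u$ modulo $I$. So $\psi(u)=0$ implies $u\in I$.

By the definition of $\psi$,
\begin{equation}\label{Epsi}
\psi(uv)=u\,\psi(v)f^{-j}\qquad(u\in U_j,\ v\in U).
\end{equation}
In particular $\psi([f,v])=f\psi(v)f^{-1}-\psi(v)$. Hence $\bar v\in R$ if and only if $\psi(v)$ commutes with $f$. For such $v$, formula \eqref{Epsi} reads $\psi(uv)=\psi(u)\psi(v)$.
\end{proof}

\begin{proposition}\label{PA}
The formula
$$\bar u\otimes z^j\partial^i\ \longmapsto\ \psi(u)\,f^j\,(tf^{-1})^i\qquad(\bar u\in R,\ j\in\mathbb Z,\ i\ge0)$$
defines an injective algebra homomorphism $R\otimes W_1[z^{-1}]\to K$ with image $A$.
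\end{proposition}

\begin{proof}
It is a homomorphism by Lemma~\ref{Lpsi}, because $[tf^{-1},f]=1$ and $C$ commutes with $t$ and $f$.

Put $\delta(a):=[a,f]$ and $x(a):=atf^{-1}$, so that $\delta x-x\delta=1$. For $u\in U$ we have
$$\delta(uf^{-n})=[u,f]f^{-n},\qquad x(uf^{-n})=u(t+n)f^{-n-1}.$$
Thus both operators preserve $A$, and $\delta$ is locally nilpotent on $A$. Since $\delta A_j\subset A_{j+1}$ and $A_j=A_0f^j$, the kernel of $\delta$ on $A$ is $\bigoplus_{j\in\mathbb Z}Cf^j$. By Lemma~\ref{Ltaylor}, the elements of $A$ are exactly the finite sums $\sum c_{ij}f^j(tf^{-1})^i$ with $c_{ij}\in C$, and the $c_{ij}$ are unique. As $R\to C$ is bijective, this is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{Sproof}

By Proposition~\ref{PA}, $A$ is a subalgebra of $K$, so $A=U[f^{-1}]$. Together with Proposition~\ref{PR} this gives
$$U[f^{-1}]\cong R\otimes W_1[z^{-1}]\cong H\otimes W_d[z_d^{-1}].$$
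Explicitly, the isomorphism from right to left is
$$\bar u\mapsto\psi(u)\ \ (\bar u\in H),\qquad z_i\mapsto\psi(q_i),\ \ \partial_i\mapsto\psi(p_i)\ \ (i\le s),\qquad z_d\mapsto f,\ \ \partial_d\mapsto tf^{-1}.$$

Let $B\subset K$ be the image of $H\otimes W_d$. Any element of $K$ has the form $ab^{-1}$ with $a,b\in U$. For large $n$ both $af^n$ and $bf^n$ lie in $B$, and $ab^{-1}=(af^n)(bf^n)^{-1}$. The same works for left fractions. Hence $K$ is the quotient field of $B\cong H\otimes W_d$. \qed

\medskip
We recover the application made in \cite{Pe}.

\begin{corollary}
If $H$ satisfies the Gelfand--Kirillov conjecture, then so does $\Ue(\g)$. Consequently $H$ does not satisfy it in types $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$.
\end{corollary}

\begin{proof}
The quotient field of $H\otimes W_d$ is that of $L\otimes W_d$, where $L$ is the quotient field of $H$. So if $L$ is the quotient field of $W_m\otimes\F[y_1,\dots,y_k]$, then $K$ is that of $W_{m+d}\otimes\F[y_1,\dots,y_k]$. In the listed types this contradicts the theorem of \cite{Pr2} stated in the introduction.
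\end{proof}

\begin{remark}\label{Rdef}
The W-algebra is also defined as $\End_U(Q)^{\mathrm{op}}$, where $Q:=U/(I+\sum_iUp_i)$. This is the space of vectors in $Q$ killed by $f-1$ and all $p_i$, with the product computed on representatives. It is isomorphic to $H$ by \cite[Theorem 4.1]{GG}, but even that result can be avoided.

Indeed, $f-1$ acts on $U/I$ as $\ad f$. So it is locally nilpotent with kernel $R$, and $f$ acts invertibly. Lemma~\ref{Ltaylor} with $\delta=1-f$ and $x=tf^{-1}$ gives $U/I=\F[x]\otimes R$, compatibly with right multiplication by the $p_i$. The kernel of $f-1$ on $Q$ is therefore $R/\sum_iR\bar p_i$, which is $H\otimes\F[z_1,\dots,z_s]$ by Proposition~\ref{PR}. On it $p_i$ acts as $\partial/\partial z_i$, and the common kernel is $H$.
\end{remark}

\end{document}
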